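\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Ve}{V_{\mathrm{even}}}
\newcommand{\Vo}{V_{\mathrm{odd}}}
\newcommand{\Vr}{V_{\mathrm{rem}}}
\newcommand{\Cr}{C_{\mathrm{rem}}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{On the odd tree conjecture for set-sequential labellings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tree on $2^k$ vertices is set-sequential if the non-zero vectors of $\F_2^{k+1}$ can be placed bijectively on its vertices and edges so that each edge carries the sum of its ends. Which trees have this property? The question goes back to Acharya and Hegde in 1985, and the odd tree conjecture predicts that every such tree with all degrees odd does. We prove this conjecture for all sufficiently large trees. More generally, we characterise the set-sequential trees among all trees with at least $C$ non-leaves, where $C$ is an absolute constant. Nothing is assumed about the maximum degree. It follows that set-sequential trees can be recognised in polynomial time.
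\end{abstract}
\maketitle

\section{Introduction}

Many graph labelling problems ask for an assignment of group elements to the vertices of a tree such that the values induced on the edges are distinct; see Gallian's survey \cite{Gallian}. In the following version, studied by Acharya and Hegde \cite{AH} in 1985, vertices and edges compete for the same labels. A tree $T$ on $2^k$ vertices is \emph{set-sequential} (or \emph{strongly set colourable}) if there is a map $f\colon V(T)\to\F_2^{k+1}$ such that the vectors $f(v)$, for $v\in V(T)$, and $f(u)+f(v)$, for $uv\in E(T)$, list every non-zero vector exactly once.

Let $\Ve$ and $\Vo$ be the sets of vertices of even and of odd degree, and call $T$ \emph{odd} if $\Ve=\emptyset$. Adding up all the labels gives
\begin{equation}\label{eq:sum}
0=\sum_{v\in V(T)}(d_T(v)+1)f(v)=\sum f(\Ve).
\end{equation}
For odd trees this condition is empty. The following conjecture, which grew out of work of Balister, Gy\H{o}ri and Schelp \cite{BGS}, says that nothing else can go wrong for them.

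\begin{conjecture}[The odd tree conjecture, see \cite{GK,EGLN}]\label{conj:odd}
Every odd tree on $2^k$ vertices is set-sequential.
\end{conjecture}

Golowich and Kim \cite{GK} proved this for caterpillars whose diameter $d$ satisfies $d\le18$ or $2^{d-1}\le|T|$. Eckels, Gy\H{o}ri, Liu and Nasir \cite{EGLN} handled further families of caterpillars. Among trees that are not odd, the paths on $2^k\ge16$ vertices are set-sequential \cite{BGS,MV}.

Much of this work is tied to the pairing conjecture of \cite{BGS}: for $k\ge2$, any $2^{k-1}$ non-zero vectors of $\F_2^k$ with sum zero are the differences of a partition of $\F_2^k$ into pairs. This was recently proved by Zabokritskiy \cite{Zab}. It lets one double a set-sequential tree by attaching leaves. However, an odd tree need not arise from a smaller odd tree in this way, as the odd caterpillars of maximum degree three show.

We approach the problem through rainbow labellings.

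\begin{definition}
Let $F$ be a forest and $f\colon V(F)\to\F_2^k$. The \emph{colour} of an edge $uv$ is $f(u)+f(v)$. We call $f$ a \emph{rainbow labelling} if it is injective and no colour is repeated. For a tree on $2^k$ vertices, a rainbow labelling always means one in $\F_2^k$.
\end{definition}

\begin{observation}\label{obs:lift}
A tree on $2^k$ vertices with a rainbow labelling is set-sequential.
\end{observation}
\begin{proof}
Append a coordinate equal to $1$ to each vertex label. The vertices then carry all vectors ending in $1$, and the edges carry all non-zero vectors ending in $0$.
\end{proof}

In their paper on the Graham--Sloane conjecture, M\"uyesser and Pokrovskiy \cite[Theorem 1.5]{MP} determined which large trees of \emph{bounded degree} have a rainbow labelling in a given abelian group. They do not consider set-sequential trees, but by Observation~\ref{obs:lift} their theorem gives Conjecture~\ref{conj:odd} for large trees of bounded degree. This is the closest earlier result to ours, and we build on their method. Our main theorem has no condition on the degrees.

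\begin{theorem}\label{thm:main}
There is a constant $C$ such that a tree $T$ on $2^k$ vertices with at least $C$ non-leaves is set-sequential if and only if neither of the following holds.
\begin{enumerate}[(1)]
\item $T$ has exactly two vertices of even degree.
\item $T$ has exactly four vertices of even degree, and they induce a graph with a perfect matching.
\end{enumerate}
\end{theorem}

Both obstructions are known (see Hegde \cite{Hegde}). By \eqref{eq:sum}, the first forces two vertices to share a label and the second forces two edges to do so. The content of the theorem is that there are no others. The hypothesis on non-leaves cannot be replaced by a lower bound on $|T|$, as the next example shows.

\begin{example}\label{ex:broom}
Let $k\ge3$, and form $T$ from a path $v_0v_1\dots v_6$ by attaching $2^k-7$ leaves to $v_0$. Then $T$ has six vertices of even degree, but is not set-sequential.
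\end{example}
\begin{proof}
Suppose $f$ is a labelling. Put $e=f(v_0)$, $x_i=f(v_i)$ and $y_i=x_{i-1}+x_i$, and write $\equiv$ for congruence modulo $e$. The labels of $v_0$, its neighbours and its edges, together with $0$, form a set closed under adding $e$. So the other ten labels $x_2,\dots,x_6,y_2,\dots,y_6$ also form such a set, and none of them is congruent to $0$ or $x_1$. By \eqref{eq:sum}, $x_1+\dots+x_5=e$.

If $x_5+e$ is $x_2,x_4,x_6,y_2,y_3,y_4,y_5$ or $y_6$, then respectively
\[
y_4\equiv x_1,\quad y_5\equiv0,\quad y_6\equiv0,\quad y_4\equiv0,\quad x_4\equiv x_1,\quad y_2\equiv0,\quad x_4\equiv0,\quad x_6\equiv0.
\]
Hence $x_5+e=x_3$. But then $x_1+x_2+x_4=0$, that is, $y_2=x_4$, a contradiction.
\end{proof}

\subsection{Applications}

\subsubsection{The odd tree conjecture}
Odd trees with few non-leaves can be labelled directly (Lemma~\ref{lem:few}), and this gives the following.

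\begin{theorem}\label{thm:odd}
For all sufficiently large $k$, every odd tree on $2^k$ vertices has a rainbow labelling, and hence is set-sequential.
\end{theorem}

Thus Conjecture~\ref{conj:odd} has at most finitely many exceptions. Our threshold for $k$ is enormous, and we do not settle the cases below it.

\subsubsection{Recognition}
Combining Theorem~\ref{thm:main} with the pairing theorem gives a result about all trees.

\begin{corollary}\label{cor:alg}
There is a polynomial-time algorithm which decides whether a given tree is set-sequential.
\end{corollary}

\section{Overview and the core lemma}\label{sec:overview}

\textbf{Organisation of the paper.} This section states our main technical result, Theorem~\ref{thm:dense}, and proves three elementary lemmas. Section~\ref{sec:prelim} collects the tools used to prove Theorem~\ref{thm:dense} in Section~\ref{sec:labelling}. The results of the introduction are deduced in Section~\ref{sec:char}. Two lemmas on matchings are proved in the appendix.

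\medskip
Throughout, $G=\F_2^k$ and $n=2^k$.

\begin{definition}
A set $P$ of vertices of a forest $F$ is \emph{admissible} if $|P|$ is even, $|P|\ne2$, and, in the case $|P|=4$, the graph $F[P]$ has no perfect matching.
\end{definition}

In a tree on $n\ge4$ vertices, $\Ve$ is admissible unless (1) or (2) of Theorem~\ref{thm:main} holds. The set $\Vo$ is admissible unless the tree is a path, since any other tree has three leaves and no two leaves are adjacent.

\begin{theorem}\label{thm:dense}
Let $n$ be sufficiently large, and let $T$ be an $n$-vertex tree with at least $n/10$ non-leaves. If $\Ve$ and $\Vo$ are admissible, then $T$ has a rainbow labelling.
\end{theorem}

The plan of the proof comes from \cite{MP}. The only global obstruction is a sum condition, and it can be settled on a small part of the tree, the core. One then labels most of the tree so that the unused labels and colours are close to random sets. The random Hall--Paige theorem \cite{RHP} supplies the missing leaves or paths.

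Large degrees break this plan in three places.
\begin{enumerate}[(a)]
\item Nearly all vertices may be leaves with only a few neighbours between them. We remove such leaves, and restore them using Hall's theorem below.
\item The colours at a vertex of linear degree are a translate of the labels of its neighbours, so labels and colours cannot be sampled independently. A second use of Hall's theorem gives one permutation $\psi$ of $G$ that serves all core vertices at once: a child labelled $x$ uses the colour $\psi(x)$.
\item The leaves saved for the last step may all hang from neighbours of a single vertex. The last step then needs three disjoint random sets.
\end{enumerate}

\begin{theorem}[M.~Hall \cite{Hall}]\label{thm:hall}
If $u_1,\dots,u_n\in G$ have sum zero, then there are orderings $a_1,\dots,a_n$ and $b_1,\dots,b_n$ of $G$ with $a_i+b_i=u_i$ for all $i$.
\end{theorem}

The next lemma is the rainbow analogue of the doubling construction of \cite{BGS,GK}.

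\begin{lemma}\label{lem:double}
Let $T^*$ be a tree on $2^j\ge2$ vertices with a rainbow labelling. Let $T$ be a tree on $2^k$ vertices obtained by attaching an even number of new leaves to each vertex of $T^*$. Then $T$ has a rainbow labelling.
\end{lemma}
\begin{proof}
Adding the leaves in pairs, we may assume by induction that $k=j+1$. The labels $u_1,\dots,u_{2^j}$ of the neighbours of the new leaves come in equal pairs, so they have sum zero. Apply Theorem~\ref{thm:hall} in $\F_2^j$. Append a $0$ to the old labels, and label the $i$th new leaf $(a_i,1)$. Its edge has colour $(b_i,1)$.
\end{proof}

Given a tree $T$ of even order with $I\ge1$ non-leaves, define $T^-$ as follows. At each vertex adjacent to more than four leaves, delete an even number of them so that three or four remain. Then $|T^-|$ is even and $|T^-|\le5I$.

\begin{lemma}\label{lem:few}
An odd tree $T$ with $n$ vertices and $I\ge1$ non-leaves has a rainbow labelling if $n\ge21I^2$.
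\end{lemma}
\begin{proof}
Choose $j$ with $10I\le2^j<20I$. Some vertex $r$ is adjacent to at least $(n-I)/I\ge2^j$ leaves. Restore pairs of leaves at $r$ to $T^-$ until we have an odd tree $T^*$ on $2^j$ vertices. By Lemma~\ref{lem:double} it suffices to label $T^*$.

Root $T^*$ at $r$, so that every other vertex has an even number of children, and put $f(r)=0$. At most $5I\le2^{j-1}$ vertices are not leaves adjacent to $r$, and we label these from the top down. A child of $r$ receives any unused label. The children of $v\ne r$ are labelled two at a time, by an unused pair $\{x,x+f(v)\}$. Such a pair exists because $\F_2^j$ splits into $2^{j-1}$ of them and fewer than $2^{j-1}$ labels are in use. Finally, give the remaining labels to the leaves at $r$.

The edge from a vertex to its parent is coloured by the label of that vertex if the parent is $r$, and by the label of its partner otherwise. So the colours are distinct.
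\end{proof}

We now show that admissibility is enough to meet the sum condition on a small forest. The labelling by basis vectors and the correction by three vertices are both adapted from \cite{MP}.

\begin{lemma}[Core lemma]\label{lem:core}
Let $n\ge2^{10}$, let $F$ be a forest with at most $n/100$ vertices, and let $P\subseteq V(F)$ be admissible. Then $F$ has a rainbow labelling $f$ in $G$ with $\sum f(P)=0$.
\end{lemma}
\begin{proof}
A vertex with at most nine labelled neighbours can always be labelled, since at most $10|F|<n$ values would repeat a label or a colour. Every forest has an ordering in which each vertex has at most one earlier neighbour. This settles the case $P=\emptyset$.

If $|P|=m\in\{4,6,8\}$, label $P$ by basis vectors $e_1,\dots,e_{m-1}$ and their sum. Two distinct pairs of these vectors have the same sum only if $m=4$ and the pairs are complementary. So $F[P]$ is rainbow, and we label $F-P$ greedily.

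Suppose $|P|\ge10$. Repeatedly delete a vertex outside $P$ whose current degree is at most two, and let $F'$ be what remains. At least half the vertices of a forest have degree at most two, and in $F'$ all such vertices lie in $P$. There are at least five of them, so three of them, $z_1,z_2,z_3$, are pairwise non-adjacent.

Label $F'-\{z_1,z_2,z_3\}$ greedily. There are $n^2$ ways to label $z_1,z_2,z_3$ so that $\sum f(P)=0$. At most $9|F|n$ of these repeat an old label or colour, and at most $27n$ create two equal new labels or colours. So some choice is valid. Finish by labelling the deleted vertices in reverse order.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

From now on $n$ is sufficiently large in terms of all fixed constants. A \emph{$p$-random} subset of $G$ contains each element independently with probability $p$. \emph{Disjoint} random sets are sampled by assigning each element, independently, to at most one of them.

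We use Chernoff's bound and McDiarmid's inequality. The latter says that if $X$ is a function of independent variables, and the $i$th variable can change $X$ by at most $c_i$, then $\mathbb P(|X-\mathbb EX|\ge s)\le2\exp(-2s^2/\sum c_i^2)$.

\subsection{Completion lemmas}
Sets $X_1,X_2,X_3\subseteq G$ are \emph{matchable} if there are orderings of them whose $i$th terms sum to zero for every $i$. The next two results are due to M\"uyesser and Pokrovskiy. We state the case $G=\F_2^k$ of the versions in \cite[Theorem 3.1 and Lemma 3.2]{MP}.

\begin{theorem}[{\cite[Theorem 4.6]{RHP}}]\label{thm:rhp}
Let $p\ge n^{-1/10^{102}}$. Let $R^1,R^2$ be disjoint $p$-random subsets of $G$, and let $R^3$ be a $p$-random subset independent of them. With high probability, any sets $X_1,X_2,X_3$ of equal size satisfying
\[
X_1\cap X_2=\emptyset,\qquad 0\notin X_3,\qquad \sum_{i}\sum X_i=0,\qquad \sum_i|X_i\sd R^i|\le\frac{p^{10^{18}}n}{(\log n)^{10^{18}}}
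\]
are matchable.
\end{theorem}

\begin{lemma}[{\cite[Lemma 6.21]{RHP}}]\label{lem:paths}
Let $1/n\ll\gamma,p$, let $t$ be an integer between $(\log n)^7$ and $(\log n)^8$, and put $q=p/(t-1)$. Let $R_0,R_1,R_2$ be disjoint random sets which are $q$-, $q$- and $p$-random respectively. Let $R_3$ be $(p+q)$-random and independent of them. With high probability the following holds.

Suppose that $|X_i\sd R_i|\le n^{1-\gamma}$ for $0\le i\le3$, that $X_0,X_1,X_2$ are disjoint, and that
\[
|X_0|=|X_1|=\frac{|X_2|}{t-1}=\frac{|X_3|}{t},\qquad 0\notin X_3,\qquad \sum X_0+\sum X_1=\sum X_3.
\]
Then for any bijection $\pi\colon X_0\to X_1$ there are vertex-disjoint paths of length $t$, one from each $x\in X_0$ to $\pi(x)$, whose interiors partition $X_2$ and which together use each colour of $X_3$ once. Here the edge $xy$ has colour $x+y$.
\end{lemma}

We also need Theorem~\ref{thm:rhp} for three disjoint sets. Several joint distributions are treated in \cite{RHP}, and we claim no novelty for this variant. For completeness, the appendix derives it from the statement above.

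\begin{lemma}\label{lem:disjoint}
Let $n^{-1/10^{105}}\le p\le1/3$, and let $R^1,R^2,R^3$ be disjoint $p$-random subsets of $G$. With high probability, any $X_1,X_2,X_3\subseteq G\setminus\{0\}$ of equal size satisfying
\[
\sum_i\sum X_i=0\qquad\text{and}\qquad\sum_i|X_i\sd R^i|\le\frac{p^{10^{19}}n}{(\log n)^{10^{19}}}
\]
are matchable.
\end{lemma}

\subsection{Uniform sets and reservoirs}
Put $K=\sqrt n(\log n)^2$. A set $A\subseteq G$ is \emph{$N$-uniform} if $\bigl||A|-N\bigr|\le K$ and $|\sum_{x\in A}\chi(x)|\le K$ for every non-trivial character $\chi$ of $G$. The next lemma is a version of \cite[Lemma 3.8]{RHP} that allows repeated elements. It is proved in the appendix.

\begin{lemma}\label{lem:nibble}
Fix $\beta\in(0,1/2]$ and let $N\ge n^{1-\beta/10}$. Let $A,B\subseteq G$ be $N$-uniform, and let $u_1,\dots,u_N\in G$ take no value more than $n^{1-\beta}$ times. Then for all but at most $Nn^{-\beta/2000}$ indices $i$, we can choose distinct $a_i\in A$ and distinct $b_i\in B$ with $a_i+b_i=u_i$.
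\end{lemma}

Exceptional vertices will be labelled from a random reservoir, as in \cite[Section 4]{MP}.

\begin{lemma}\label{lem:reservoir}
Fix $\gamma\in(0,1)$, and let $Q\subseteq G$ be $\rho$-random with $\rho\ge n^{-\gamma/20}$. With high probability the following holds for all $\sigma\in G$, all $N_1,N_2,N_3\subseteq G$ of size at most two, and all $U\subseteq G$ with $|U|\le n^{1-\gamma}$. There are $x_1,x_2,x_3$ with sum $\sigma$ such that the sets $x_i+(N_i\cup\{0\})$ are pairwise disjoint subsets of $Q\setminus U$.
\end{lemma}
\begin{proof}
Fix $\sigma,N_1,N_2,N_3$, and call the union of the three sets the support of $(x_1,x_2,x_3)$. Among the $n^2$ triples with sum $\sigma$, the three sets fail to be disjoint for at most $27n$. A support has at most nine elements, and each element lies in the support of at most $9n$ triples. So we can greedily choose $n/162$ valid triples with disjoint supports.

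These supports lie in $Q$ independently, each with probability at least $\rho^9\ge n^{-9\gamma/20}$. By Chernoff's bound and a union bound, with high probability more than $n^{1-\gamma}$ of them lie in $Q$, for every choice of $\sigma,N_1,N_2,N_3$. One of these avoids $U$.
\end{proof}

\subsection{Approximations of trees}
Put $t=\lceil(\log n)^7\rceil$. The following two lemmas are standard in spirit.

\begin{lemma}\label{lem:dichotomy}
Let $T$ be an $n$-vertex tree with at least $n/10$ non-leaves, and let $M$ be the set of vertices adjacent to a leaf. Then either $|M|\ge n/1000t$, or $T$ has at least $n/25t$ disjoint paths, each consisting of $2t$ vertices of degree two.
\end{lemma}
\begin{proof}
Let $T_0$ be the tree formed by the non-leaves. Its leaves lie in $M$, so it has fewer than $|M|$ vertices of degree at least three. Delete these vertices and $M$ from $T_0$. This leaves at most $2|M|$ paths, whose vertices have degree two in $T$. If $|M|<n/1000t$, they contain at least $(n/10-2|M|)/2t-2|M|\ge n/25t$ disjoint paths on $2t$ vertices.
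\end{proof}

\begin{lemma}\label{lem:cut}
Let $F$ be a rooted forest on at most $n$ vertices, let $S_0\subseteq V(F)$, and let $m\in\mathbb N$. There is a set $S\supseteq S_0$ with $|S|\le2(|S_0|+n/m)$ such that every component of $F-S$ has fewer than $m$ vertices, and every vertex outside $S$ has at most one child in $S$.
\end{lemma}
\begin{proof}
Repeatedly select a deepest vertex whose subtree has at least $m$ vertices, and discard that subtree. At most $n/m$ vertices are selected. Let $S$ consist of these and $S_0$. Then, as long as some vertex outside $S$ has two children in $S$, add it to $S$. Each addition reduces the number of components of $F[S]$, so $|S|$ at most doubles.
\end{proof}

\begin{definition}\label{def:approx}
Let $T$ be an $n$-vertex tree rooted at $r$. An \emph{approximation} of $T$ is a subforest $F$ containing $r$, together with disjoint sets $W_0,W_1\subseteq V(F)\setminus\{r\}$, such that the numbers
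\[
n_0=|W_0|,\qquad n_1=|W_1|,\qquad n_2=|V(T)\setminus V(F)|,\qquad n_3=|E(T)\setminus E(F)|
\]
are at most $n/100$, and one of the following holds. Parents in $F$ are inherited from $T$.
\begin{itemize}
\item \emph{Attached type:} $F$ is connected, and $W_0$ is a set of children of $r$.
\item \emph{Detached type:} $W_0$ is the set of vertices other than $r$ with no parent in $F$.
\end{itemize}
Random sets $R_0,R_1,R_2,R_3\subseteq G$ are \emph{adapted} to the approximation if:
\begin{itemize}
\item the vectors $(1_{x\in R_i})_{i=0}^3$, for $x\in G$, are independent and identically distributed;
\item $R_i$ is $(n_i/n)$-random for each $i$;
\item $R_0,R_1,R_2$ are disjoint, and in the attached type also $R_0\cap R_3=\emptyset$.
\end{itemize}
\end{definition}

\section{Labelling trees with prescribed leftovers}\label{sec:labelling}

For a rainbow labelling $f$ of a forest in $G$, let $\Vr$ be the set of unused labels and $\Cr$ the set of unused non-zero colours. The next lemma controls these sets, whatever the degrees of the forest.

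\begin{lemma}\label{lem:approx}
Fix $\beta\in(0,1/2]$ and put $\gamma=\beta/3000$. Let $T$ be an $n$-vertex tree with at least $n/10$ non-leaves, rooted at $r$. Let $(F,W_0,W_1)$ be an approximation of $T$ in which no vertex has more than $n^{1-\beta}$ children in $W_1$, and let $P\subseteq V(F)$ be admissible in $F$. Let $R_0,\dots,R_3$ be adapted random sets with $\mathbb P(x\in R_2\cap R_3)\ge n^{-\gamma/20}$.

Then with high probability $F$ has a rainbow labelling $f$ in $G$ such that $f(r)=0$, $\sum f(P)=0$, and each of
\[
f(W_0)\sd R_0,\qquad f(W_1)\sd R_1,\qquad \Vr\sd R_2,\qquad \Cr\sd R_3
\]
has size at most $n^{1-\gamma}$.
\end{lemma}

\begin{proof}
Put $\alpha=\beta/100$ and $m=\lceil n^\alpha\rceil$.

\medskip\noindent\textbf{Step 1: the core.}
Call $P$ \emph{small} if $|P|\le5n^{1-\alpha}$. Apply Lemma~\ref{lem:cut} with $S_0=P\cup\{r\}$ if $P$ is small, and with $S_0=\{r\}$ otherwise. We obtain a set $S$ with $|S|\le13n^{1-\alpha}$.

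By Lemma~\ref{lem:core}, fix a rainbow labelling $f$ of $F[S]$, with $\sum f(P)=0$ if $P$ is small. Translating all labels preserves the colours, and it preserves $\sum f(P)$ because $|P|$ is even. So we may assume $f(r)=0$.

If $P$ is small, put $B=\emptyset$. Otherwise $|S|\le3n^{1-\alpha}$, so $P$ meets at least three components of $F-S$. In three such components choose deepest vertices $z_1,z_2,z_3$ of $P$. Let $B$ consist of these vertices and their descendants within those components. Then $|B|\le3m$ and $B\cap P=\{z_1,z_2,z_3\}$. The set $B$ will be labelled last.

\medskip\noindent\textbf{Step 2: layers.}
Order each component of $F-S-B$ so that parents precede children. Every vertex of $W_0\setminus(S\cup B)$ comes first in its component. Define the following sets.
\begin{itemize}
\item $D$ is the set of first vertices that are not in $W_0\cup W_1$. Each has its parent in $S$.
\item For $1\le i\le m$, $L_{i,1}$ is the set of $i$th vertices that lie in $W_1$.
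\item For $2\le i\le m$, $L_{i,0}$ is the set of $i$th vertices that do not lie in $W_1$.
\end{itemize}
We call the sets $L_{i,j}$ \emph{layers}. Every vertex in a layer has a parent in $F$. No vertex has more than $n^{1-\beta}$ children in one layer: for $L_{1,1}$ this is a hypothesis, and for $i\ge2$ the parents lie in different components.

Each non-leaf of $T$ outside $S$ has a child in $T$, and that child is not in $D$. Hence $|D|\le0.9n+|S|\le0.95n$.

\medskip\noindent\textbf{Step 3: a permutation for the children of the core.}
If $D=\emptyset$, let $\psi$ be the identity and let $I_s=\emptyset$ for $s\in S$. Otherwise, let $d_s$ be the number of children of $s\in S$ in $D$. Form a sequence containing $\lfloor d_s(n-1)/|D|\rfloor$ copies of $f(s)$ for each $s$. It has at most $n-1$ terms, so it extends to a sequence of length $n$ with sum zero. Theorem~\ref{thm:hall} gives a permutation $\psi$ of $G$ and disjoint sets $I_s\subseteq G$ such that
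\begin{equation}\label{eq:psi}
\psi(x)=x+f(s)\quad\text{for all }x\in I_s,\qquad\text{and}\qquad |I_s|\,|D|/n\ge d_s-2.
\end{equation}
Everything chosen so far is deterministic.

\medskip\noindent\textbf{Step 4: random pools.}
Let $R_3^+=R_3\cup R_0$ in the attached type, and $R_3^+=R_3$ in the detached type. Call $x\in G$ \emph{free} if $x\notin R_0\cup R_1\cup R_2$ and $\psi(x)\notin R_3^+$. Each $x$ is free with probability $\theta_x\ge0.95$. Put each free $x$ into a set $A$ with probability $|D|/(\theta_xn)$, which is at most $1$. Then $\mathbb P(x\in A)=|D|/n$ for every $x$. Let
\[
V^*=G\setminus(R_0\cup R_1\cup R_2\cup A),\qquad C^*=G\setminus(R_3^+\cup\psi(A)).
\]
Both unions are disjoint. Therefore, for every $x$,
\[
n\,\mathbb P(x\in V^*)=|F|-n_0-n_1-|D|\ge\sum_i|L_{i,0}|.
\]
Similarly, $n\,\mathbb P(x\in C^*)$ equals $e(F)+1-|D|-n_0$ in the attached type and $e(F)+1-|D|$ in the detached type. Counting edges from vertices to their parents, this is at least $\sum_{i,j}|L_{i,j}|$. Finally, $n\,\mathbb P(x\in R_1)=n_1\ge\sum_i|L_{i,1}|$.

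By further independent choices for each element, we can therefore select disjoint \emph{label pools} $V_L$ and disjoint \emph{colour pools} $C_L$, one of each for every layer $L$, such that
\[
V_{L_{i,0}}\subseteq V^*,\qquad V_{L_{i,1}}\subseteq R_1,\qquad C_L\subseteq C^*,\qquad \mathbb P(x\in V_L)=\mathbb P(x\in C_L)=|L|/n\quad\text{for all }x\in G.
\]

Let $\xi_x$ record all the random choices made at $x$. These variables are independent. Whether $x$ lies in $A$ or $V_L$ depends only on $\xi_x$ and $\xi_{\psi(x)}$. Whether $x$ lies in $C_L$ depends only on $\xi_x$ and $\xi_{\psi^{-1}(x)}$. So one variable affects at most two elements of any of these sets. Also, the sum of a non-trivial character over a pool has expectation zero. By McDiarmid's inequality, \eqref{eq:psi} and Lemma~\ref{lem:reservoir}, the following hold with high probability.
\begin{enumerate}[(i)]
\item $V_L$ and $C_L$ are $|L|$-uniform for every layer $L$, and $\bigl||R_i|-n_i\bigr|\le K$ for every $i$.
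\item $|A\cap I_s|\ge d_s-2-\sqrt{|I_s|}\log n$ for every $s\in S$.
\item $Q=R_2\cap R_3$ has the property in Lemma~\ref{lem:reservoir}.
\end{enumerate}
Fix such an outcome.

\medskip\noindent\textbf{Step 5: labelling.}
We label $F-S-B$ in rounds, treating the $i$th vertices of the components in round $i$. In each round we first \emph{propose} labels as follows.
\begin{itemize}
\item Vertices of $W_0$ are offered distinct elements of $R_0$, while these last. In the attached type, the colour of the edge to $r$ equals the label, so it lies in $R_0$.
\item The children of $s$ in $D$ are offered distinct elements $x$ of $A\cap I_s$, while these last. By \eqref{eq:psi}, the edge to $s$ has colour $\psi(x)$.
\item For a layer $L$ with $|L|\ge n^{1-\beta/10}$, apply Lemma~\ref{lem:nibble} to $V_L$, $C_L$ and the labels of the parents of the vertices of $L$. All but at most $|L|n^{-\beta/2000}$ vertices of $L$ are offered distinct labels in $V_L$, giving distinct colours in $C_L$.
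\end{itemize}
Over the whole process, the proposed labels are distinct and avoid $R_2$, and the proposed colours are distinct and avoid $R_3$.

We accept a proposal unless the vertex has a child in $S$, or the proposed label or colour is already used on $F[S]$. At most $3|S|$ proposals are rejected.

A vertex without an accepted proposal is \emph{exceptional}. It has at most two labelled neighbours, namely its parent and one child in $S$. We label it using (iii), with $N_1$ the set of labels of these neighbours, $N_2=N_3=\emptyset$, and $U$ the set of elements of $Q$ already used as a label or a colour. The new label $x_1$ and the new colours lie in $Q\setminus U$. So they clash with nothing used before, and with no later proposal.

After the last round, if $B\ne\emptyset$, all of $P$ is labelled except $z_1,z_2,z_3$. These three vertices are pairwise non-adjacent, and each has at most two labelled neighbours. Label them together using (iii), with $\sigma$ chosen so that $\sum f(P)=0$. Then label the rest of $B$ from the top down using (iii). We count the vertices of $B$ as exceptional.

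It remains to check that $U$ stays small. By (i), (ii) and the Cauchy--Schwarz inequality, the number $g$ of exceptional vertices is at most
\[
\underbrace{K}_{W_0}+\underbrace{2|S|+\sqrt{n|S|}\log n}_{D}+\underbrace{2mn^{1-\beta/10}+n^{1-\beta/2000}}_{\text{layers}}+3|S|+3m\le2n^{1-\beta/2000}.
\]
Hence $|U|\le2|S|+3g\le n^{1-\gamma}$ at all times, and $f$ is a rainbow labelling of $F$.

\medskip\noindent\textbf{Step 6: the leftovers.}
Only vertices of $S$ and exceptional vertices deviate from the proposals. So each of
\[
f(W_0)\setminus R_0,\qquad f(W_1)\setminus R_1,\qquad R_2\setminus\Vr,\qquad R_3\setminus\Cr
\]
has size at most $|S|+2g+1$. The sets $f(W_0),f(W_1),\Vr,\Cr$ have sizes exactly $n_0,n_1,n_2,n_3$. By (i), each of the four symmetric differences has size at most $2(|S|+2g+1)+K\le n^{1-\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Since $\sum G=0$, every rainbow labelling $f$ of a forest $F$ in $G$ satisfies
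\begin{equation}\label{eq:rem}
\sum\Vr=\sum_{v\in V(F)}f(v),\qquad\sum\Cr=\sum_{v\in V(F)}d_F(v)f(v).
\end{equation}
Let $M$ be the set of vertices adjacent to a leaf. We follow the two outcomes of Lemma~\ref{lem:dichotomy}.

\medskip\noindent\textbf{Case 1: $|M|\ge n/1000t$.}
Put $\beta_1=10^{-110}$. We choose a root $r$, a set $W\subseteq M\setminus\{r\}$ and a constant $\beta$ as follows.
\begin{enumerate}[(a)]
\item If some vertex has at least $n^{1-\beta_1}$ neighbours in $M$, take it as $r$, and let $W$ consist of $\lceil n^{1-\beta_1}\rceil$ of these neighbours. Put $(W_0,W_1)=(W,\emptyset)$ and $\beta=1/2$.
\item Ot herwise let $r$ be any non-leaf, and let $W$ be any $\lceil n/2000t\rceil$ vertices of $M\setminus\{r\}$. Put $(W_0,W_1)=(\emptyset,W)$ and $\beta=\beta_1$.
\end{enumerate}
Obtain $F$ from $T$ by deleting one leaf child of each vertex of $W$. This is an approximation of attached type, and no vertex has more than $n^{1-\beta}$ children in $W_1$.

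Put $p=|W|/n$, $\gamma=\beta/3000$ and $\rho=n^{-\gamma/20}$. In (a) we have $p\ge n^{-10^{-110}}$ and $\rho=n^{-1/120000}$. In (b) we have $p\ge(\log n)^{-8}$, while $\rho$ is a fixed negative power of $n$. So in both cases
\begin{equation}\label{eq:tol}
p\ge n^{-1/10^{105}}\qquad\text{and}\qquad10\rho\le p^{10^{19}}/(\log n)^{10^{19}}.
\end{equation}

Let $X,Y,Z$ be disjoint $p$-random sets. Form $Q\subseteq Y$ and $Q'\subseteq Z$ by keeping each element with probability $\rho/p$. Put $(R_0,R_1)=(X,\emptyset)$ in (a) and $(R_0,R_1)=(\emptyset,X)$ in (b). Put $R_2=Y$ and $R_3=(Z\setminus Q')\cup Q$. These sets are adapted, and $R_2\cap R_3=Q$ is $\rho$-random.

Fix an outcome in which $|Q|+|Q'|\le3\rho n$, Lemma~\ref{lem:disjoint} applies to $X,Y,Z$, and Lemma~\ref{lem:approx} gives a labelling $f$ with $P=\Ve$. All deleted vertices are leaves, so $\Ve\subseteq V(F)$, and \eqref{eq:rem} gives
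\[
\sum f(W)+\sum\Vr+\sum\Cr=\sum_{v\in V(F)}(d_T(v)+1)f(v)=\sum f(\Ve)=0.
\]
The sets $f(W),\Vr,\Cr$ all have size $|W|$. None contains $0$, because $f(r)=0$ and $r\notin W$. They differ from $X,Y,Z$ in at most $3n^{1-\gamma}+3\rho n\le10\rho n$ elements in total. By \eqref{eq:tol}, they are matchable.

For each resulting triple $(f(w),y,z)$, give the deleted leaf at $w$ the label $y$. Its edge has colour $z$, so we obtain a rainbow labelling of $T$.

\medskip\noindent\textbf{Case 2: there are $n/25t$ disjoint paths, each on $2t$ vertices of degree two.}
Root $T$ at a leaf. Take $\ell=\lfloor n/100t\rfloor$ of these paths, and in each choose a subpath of length $t$ avoiding both of its ends. Obtain $F$ by deleting the interiors of these subpaths. Let $W_1$ be the set of their upper ends and $W_0$ the set of their lower ends. This is an approximation of detached type, and no vertex has more than one child in $W_1$.

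Put $q=\ell/n$ and $p=(t-1)q\in[1/200,1/100]$, and sample $R_0,\dots,R_3$ as in Lemma~\ref{lem:paths}. These sets are adapted, and $\mathbb P(x\in R_2\cap R_3)\ge p^2$. Fix an outcome in which Lemma~\ref{lem:paths} applies with $\gamma=1/6000$, and Lemma~\ref{lem:approx} gives a labelling $f$ with $\beta=1/2$ and $P=\Vo$. All deleted vertices have degree two, so $\Vo\subseteq V(F)$, and \eqref{eq:rem} gives
\[
\sum f(W_0)+\sum f(W_1)+\sum\Cr=\sum_{v\in V(F)}d_T(v)f(v)=\sum f(\Vo)=0.
\]
Moreover $|\Vr|=(t-1)\ell$ and $|\Cr|=t\ell$. Apply Lemma~\ref{lem:paths} to $f(W_0),f(W_1),\Vr,\Cr$, with $\pi$ pairing the labels of the two ends of each subpath. The resulting paths extend $f$ to a rainbow labelling of $T$.
\end{proof}

\section{Characterising set-sequential trees}\label{sec:char}

We first weaken the hypothesis of Theorem~\ref{thm:dense} from linearly many non-leaves to a constant number.

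\begin{theorem}\label{thm:rainbow}
There is a constant $C$ such that every tree $T$ on $2^k$ vertices with at least $C$ non-leaves, in which $\Ve$ and $\Vo$ are admissible, has a rainbow labelling.
\end{theorem}
\begin{proof}
Choose $C\ge16$ so that Theorem~\ref{thm:dense} holds for all $n\ge C$. Suppose $T$ has $I\ge C$ non-leaves, and let $2^j$ be the least power of two that is at least $|T^-|$. Then $C\le2^j<10I$ and $j\le k$. Restore pairs of leaves with a common neighbour to $T^-$ until we reach a subtree $T^*$ of $T$ on $2^j$ vertices.

The trees $T^*$ and $T$ have the same non-leaves. They have the same vertices of even degree, and these induce the same graph in both. Also $T^*$ is not a path: either $T^*=T$, or some vertex of $T^*$ is adjacent to three leaves. So Theorem~\ref{thm:dense} applies to $T^*$, and Lemma~\ref{lem:double} gives a rainbow labelling of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
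We saw in the introduction that (1) and (2) are obstructions. Suppose neither holds, so that $\Ve$ is admissible. If $T$ is a path, then it has at least $16$ vertices and is set-sequential by \cite{BGS,MV}. Otherwise $\Vo$ is admissible too, and we apply Theorem~\ref{thm:rainbow} and Observation~\ref{obs:lift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $T$ be an odd tree on $2^k\ge21C^2$ vertices. Both $\Ve=\emptyset$ and $\Vo=V(T)$ are admissible. If $T$ has at least $C$ non-leaves, use Theorem~\ref{thm:rainbow}. Otherwise use Lemma~\ref{lem:few}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
By Theorem~\ref{thm:main}, we need only consider trees with $2^k\ge4$ vertices and fewer than $C$ non-leaves. Such a tree is described by the tree $T_0$ of its non-leaves and the vector $\lambda\in\mathbb Z_{\ge0}^{V(T_0)}$ counting the leaves at each vertex. There are finitely many possibilities for $T_0$ and $\lambda\bmod2$, so fix one.

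Lemma~\ref{lem:double} also holds for set-sequential labellings. Indeed, suppose a labelled tree on $2^j$ vertices receives $2^j$ new leaves in pairs, and let $u_1,\dots,u_{2^j}$ be the labels of their neighbours. By the pairing theorem \cite{Zab}, $\F_2^{j+1}$ splits into pairs $\{x_i,x_i+u_i\}$. Append a $0$ to the old labels, and label the $i$th new leaf $(x_i,1)$.

So among the vectors $\lambda$ of the fixed parity that give a tree whose order is a power of two, the set-sequential ones are closed upwards in the coordinatewise order. By Dickson's lemma they have finitely many minimal elements. The algorithm compares $\lambda$ with this fixed finite list.
\end{proof}

\section{Concluding remarks}

\textit{Trees with few non-leaves.} The proof of Corollary~\ref{cor:alg} shows that the trees not covered by Theorem~\ref{thm:main} are governed by a finite list, but does not produce the list. It would be interesting to find all obstructions of the kind in Example~\ref{ex:broom}, and the least valid value of $C$. That example shows $C\ge7$.

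\textit{Orthogonal double covers.} Montgomery, Pokrovskiy and Sudakov \cite{MPS} observed that the translates of a rainbow labelling of a tree on $2^k$ vertices form an orthogonal double cover of $K_{2^k}$. Hence the conjecture of Gronau, Mullin and Rosa \cite{GMR} holds for all trees covered by Theorems~\ref{thm:odd} and~\ref{thm:rainbow}. This extends \cite[Corollary 1.11]{MP} to trees of unbounded degree.

\textit{Small odd trees.} Lemma~\ref{lem:few} holds for every $k$, but Theorem~\ref{thm:dense} inherits the very large threshold of \cite{RHP}. Proving Conjecture~\ref{conj:odd} for all $k$ will probably need an exact argument, such as the one that settled the pairing conjecture.

\section{Appendix: two matching lemmas}

We use the following special case of a theorem of Ehard, Glock and Joos, obtained by taking the constant weight function.

\begin{theorem}[{\cite[Theorem 1.2]{EGJ}}]\label{thm:egj}
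Let $\delta\in(0,1)$, put $\varepsilon=\delta/450$, and let $\Delta$ be sufficiently large. Let $\mathcal H$ be a $3$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1-\delta}$, and $\Delta^{1+\delta}\le e(\mathcal H)\le\exp(\Delta^{\varepsilon^2})$. Then $\mathcal H$ has a matching of size at least $(1-\Delta^{-\varepsilon})e(\mathcal H)/\Delta$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:nibble}]
Let $\mathcal H$ be the tripartite hypergraph with parts $[N],A,B$, whose edges are the triples $(i,a,b)$ with $a+b=u_i$. Its codegrees are at most $n^{1-\beta}$. Put $d=N^2/n\ge n^{1-\beta/5}$ and $w(u)=|\{i:u_i=u\}|$, so that $\|w\|_2^2\le Nn^{1-\beta}$.

The degrees of $i$, $a$ and $b$ are $(1_A*1_B)(u_i)$, $(w*1_B)(a)$ and $(w*1_A)(b)$. Each of these three convolutions has mean within $3K$ of $d$. By Parseval's identity, if $Y$ is $N$-uniform and $h\colon G\to\mathbb R$, then
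\[
\sum_{x\in G}\Bigl((h*1_Y)(x)-\frac{|Y|}{n}\sum_{y\in G}h(y)\Bigr)^2\le K^2\|h\|_2^2.
\]
Apply this to the three convolutions, recalling that each value occurs at most $n^{1-\beta}$ times among the $u_i$. We get
\[
\sum_{v\in V(\mathcal H)}(\deg v-d)^2=O(K^2Nn^{1-\beta})\le Nd^2n^{-\beta/2}.
\]
By the Cauchy--Schwarz inequality, $e(\mathcal H)\ge(1-n^{-\beta/4})Nd$.

Put $\eta=n^{-\beta/8}$ and $\Delta=(1+\eta)d$. If $\deg v>\Delta$, then $\deg v\le2(\deg v-d)^2/(\eta^2d)$. So deleting all such vertices removes at most $2n^{-\beta/4}Nd$ edges. Theorem~\ref{thm:egj} applies to what remains with $\delta=\beta/2$, since $\Delta^{1-\beta/2}\ge n^{1-\beta}$. It gives a matching of size at least
\[
\bigl(1-n^{-\beta/1000}-\eta-3n^{-\beta/4}\bigr)N\ge\bigl(1-n^{-\beta/2000}\bigr)N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:disjoint}]
Put $E=p^{10^{19}}n/(\log n)^{10^{19}}$, and note that $n^{1-1/4000}\le E=o(p^2n)$. Fix a hyperplane $H$ of $G$ and a vector $z\notin H$. Below, $\{i,j,l\}=\{1,2,3\}$. By tossing a fair coin for each element, split
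\[
R^i\cap H=A_i\cup B_i,\qquad R^i\setminus H=C_{i,j}\cup C_{i,l}.
\]
Each of these twelve \emph{cells} is a $(p/2)$-random subset of a coset of $H$. The following hold with high probability.
\begin{enumerate}[(i)]
\item For each $i$, the conclusion of Theorem~\ref{thm:rhp} holds in $H$ for $C_{j,i}+z$, $C_{l,i}+z$ and $B_i$. Indeed, the first two are disjoint random sets, and the third is independent of them.
\item Every cell has size $pn/4\pm E$, and $A_1,A_2$ are $|A_3|$-uniform in $H$.
\item Let $U,U'$ be distinct cells, and let $x\ne0$ lie in the sum of their cosets. Then there are at least $p^2n/9$ pairs $(y,y')\in U\times U'$ with $y+y'=x$.
\end{enumerate}
Here (ii) and (iii) follow from McDiarmid's inequality.

Let $X_1,X_2,X_3$ be as in the lemma. We remove zero-sum triples from $X_1\times X_2\times X_3$ in two stages, keeping the same names for the sets. They keep equal sizes and total sum zero. Throughout, $X_i$ will miss only $O(E)$ elements of $B_i$, $C_{i,j}$ and $C_{i,l}$, so (iii) always provides an available pair from these cells.

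First use (iii) to remove, for each $x\in X_i\setminus R^i$, a triple containing $x$. Now $X_i\subseteq R^i$ and $|R^i\setminus X_i|=O(E)$. Let $N$ be the common size of the $X_i$, and put
\[
h_i=|X_i\cap H|,\qquad w=(h_1+h_2+h_3-N)/2=pn/4\pm O(E).
\]
The total sum is zero, so the number $3N-h_1-h_2-h_3$ of elements outside $H$ is even. Hence $w$ is an integer.

Next we remove exactly $w$ triples inside $H$. Lemma~\ref{lem:nibble}, applied in $H$ with $\beta=1/2$, gives $pn/4-O(E)$ disjoint zero-sum triples in $A_1\times A_2\times A_3$. Discard the $O(E)$ of them that are not in $X_1\times X_2\times X_3$. To reach exactly $w$ triples, either discard $O(E)$ more, or add $O(E)$ triples from $B_1\times B_2\times B_3$ using (iii).

After this removal, $B_i'=X_i\cap H$ has size $h_i-w$ and differs from $B_i$ in $O(E)$ elements. Also
\[
|X_i\setminus H|=N-h_i=|B_j'|+|B_l'|.
\]
So we can partition $X_i\setminus H=C_{i,j}'\cup C_{i,l}'$ with $|C_{i,j}'|=|B_j'|$ and $|C_{i,l}'|=|B_l'|$, each part differing from the corresponding cell in $O(E)$ elements.

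Put $\sigma_i=\sum B_i'+\sum C_{j,i}'+\sum C_{l,i}'$. Then $\sigma_i\in H$ and $\sigma_1+\sigma_2+\sigma_3=0$. If $\sigma_1\ne0$, use (iii) to find $y\in C_{3,1}'$ with $y+\sigma_1\in C_{3,2}'$, and exchange these two elements. This makes $\sigma_1=0$. In the same way, an exchange between $C_{1,2}'$ and $C_{1,3}'$ makes $\sigma_2=0$. Then $\sigma_3=0$ as well.

For each $i$, the sets $C_{j,i}'+z$, $C_{l,i}'+z$ and $B_i'$ now have equal size and total sum zero. The first two are disjoint, and the third avoids $0$. The error $O(E)$ is within the tolerance of Theorem~\ref{thm:rhp}, so by (i) they are matchable. Hence so are $C_{j,i}'$, $C_{l,i}'$ and $B_i'$. Together with the triples already removed, this shows that the original sets $X_1,X_2,X_3$ are matchable.
\end{proof}

\end{document}
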